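# The sharp existence range for the zero-mass Schrödinger–Poisson–Slater equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence theory for $-\Delta u+(\frac1{4\pi|x|}*u^2)u=|u|^{q-2}u$ in $\mathbb R^3$ has been confined to $q>18/7$, the range of the radial Coulomb–Sobolev embedding. We show that the true threshold is $12/5$. Nontrivial finite-energy solutions exist if and only if $12/5<q<6$ and $q\ne3$, and then infinitely many lie in $H^1$. For $12/5<q<18/7$, infinitely many are positive. The construction also applies to nonlinearities that behave like such a power near zero, with $q<3$, without oddness or conditions at infinity. Finally, we show that Ruiz's radial minimizers lie in $L^2$ exactly when $q\ge14/5$.

## 1. Introduction

We study
$$-\Delta u+\phi_u u=f(u)\quad\text{in }\mathbb R^3,\qquad \phi_u=\frac1{4\pi|x|}*u^2,\tag{1}$$
and the model case
$$-\Delta u+\phi_u u=|u|^{q-2}u,\qquad q>2.\tag{2}$$
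Slater's exponent is $q=8/3$. Let $X=\{u\in D^{1,2}(\mathbb R^3):\int\phi_uu^2<\infty\}$, and let $X_r$ be its radial subspace. A *finite-energy solution* of (2) is a classical solution in $X\cap L^q$. The *charge* of $u$ is $\int u^2$, and its energy is
$$J(u)=\tfrac12\int|\nabla u|^2+\tfrac14\int\phi_uu^2-\tfrac1q\int|u|^q .$$

### Known results

- Ruiz [12] proved that $X_r\subset L^q$ for $18/7<q\le6$ and that this fails for $q<18/7$. Mercuri, Moroz and Van Schaftingen [9] showed that it fails at $18/7$.
- For $18/7<q<3$, Ruiz [12] found a positive solution of (2) by minimizing $J$ on $X_r$. He wrote: "We do not think that the above solution belongs to $L^2(\mathbb R^3)$, so it does not correspond to a real physical situation."
- For $3<q<6$, Ianni and Ruiz [5] found a ground state and infinitely many radial solutions in $L^2$. They proved nonexistence for $q\ge6$.
- For $18/7<q<3$, Mercuri and Perera [10] found infinitely many solutions in $X_r$.
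- Liu and Perera [7] treated general nonlinearities that are subscaled near zero, with growth exponents above $18/7$. They found one nonzero solution under a nonresonance condition at infinity, and infinitely many for odd nonlinearities.

The later extensions [8, 11] also stay above the embedding threshold. To my knowledge, no nontrivial finite-energy solution of (2) was known for any $q\le18/7$, and none of finite charge was known for any $q<3$.

### New results

**Theorem 1.** *Let $12/5<q<3$. Let $f$ be Lipschitz near $0$, with*
$$f(t)=a|t|^{q-2}t+O(|t|^{q-1+\theta})\quad\text{as }t\to0$$
*for some $a,\theta>0$. Then (1) has nonzero radial classical solutions $u_n\in H^1(\mathbb R^3)$ with $|u_n(x)|\le C_ne^{-c_n\sqrt{|x|}}$ and $u_n\to0$ in $X\cap L^q\cap L^\infty$. If $q<18/7$, all the $u_n$ can be taken positive.*

This covers the Slater nonlinearity and the Thomas–Fermi–Dirac–von Weizsäcker nonlinearity $|t|^{2/3}t-|t|^{4/3}t$. Unlike [7], it requires $f$ to be autonomous, with a power expansion at zero.

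**Theorem 2.** *If $q\in(12/5,6)\setminus\{3\}$, then (2) has infinitely many radial solutions in $H^1(\mathbb R^3)$. For every other $q>2$, its only finite-energy solution, radial or not, is zero.*

The next theorem shows that Ruiz's expectation is correct in exactly part of his range.

**Theorem 3.** *Let $18/7<q<3$.*

*(a) If $q\ge14/5$, every solution $u\in X_r$ of (2) is $O(e^{-c\sqrt{|x|}})$ at infinity, and so lies in $L^2$.*

*(b) If $q<14/5$, no minimizer of $J$ on $X_r$ lies in $L^2$.*

For $q\ge18/7$ the solutions we construct change sign. Thus $q=18/7$ is the only exponent for which the existence of a *positive* finite-energy solution of (2) remains undecided.

### Method

For $q\le18/7$ the functional $J$ is not finite on all of $X_r$, and we use shooting instead. Our solutions consist of many concentric shells. An averaged system describes the shells together with the potential they create. We find a connected set of shooting parameters that separates solutions with too much charge from solutions with too little. The number of shells cannot be constant on this set, and it can change only at a decaying solution.

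Several ingredients have precedents. Oscillatory solutions in a prescribed potential were described through adiabatic invariants by Felmer, Martínez and Tanaka [3]. The function $\psi$ below is a power of the effective potential of Ambrosetti, Malchiodi and Ni [1]. Our change of variables is of the kind used by Kwong and Li [6]. Single shells for the positive-mass equation with $q<18/7$ were constructed in [2, 13].

## 2. The radial problem

Sections 2–7 prove Theorem 1. By the scaling $t^2u(tx)$ we may assume $a=1$. Put
$$p=\frac2{q-2}\in(2,5),\quad \kappa=\frac4{2p+1},\quad \alpha=\frac{3\kappa}2,\quad \beta=\frac{\kappa p}2=1-\frac\kappa4,\quad\gamma=1-2\kappa .$$
Then $4/11<\kappa<4/5$. The conditions $q<18/7$, $p>7/2$ and $\gamma>0$ are equivalent.

We use a small parameter $\varepsilon$ and a parameter $\sigma$ in a compact subset of $(0,\infty)$. Let $A=(\sigma\varepsilon^2)^{1/(6-2q)}$, so that $A=O(\varepsilon^{5/3})$. Set $g(v)=A^{1-q}f(Av)$ for $|v|\le\varepsilon^{-3/2}$. Extend $g$ continuously by a multiple of $|v|^{q-2}v$ on each remaining half-line. With $\eta=\theta/6$,
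$$g(v)=(1+O(\varepsilon^\eta))|v|^{q-2}v\quad\text{uniformly in }v .$$
We consider radial solutions, regular at the origin, of
$$\varepsilon^2\Delta u=Vu-g(u),\qquad -\Delta V=\sigma u^2,\qquad V(0)=1.\tag{3}$$
The value $u(0)>0$ will be a continuous function of $\varepsilon$, so the solution depends continuously on $(\varepsilon,\sigma)$.

A dot denotes $r\,d/dr$, and "time" means $\log r$. Define
$$\omega=(rV)'=1-\sigma\int_0^r\rho\, u^2\,d\rho,\qquad y=-\frac{\dot V}V=1-\frac\omega V .$$
We follow solutions only while $\omega\ge0$. In that range $0<V\le1$, $0\le y\le1$, $rV$ is nondecreasing, and there is no blow-up. Put
$$\psi=r^\kappa V,\quad Z=r^\beta u,\quad ds=r^{-\kappa/2}dr,\quad h=\frac{\varepsilon}{r\sqrt V},\quad \Psi=(1+c_0h^2)\psi,$$
where $c_0=\beta(1-\beta)$. With $G(v)=\int_0^vg$, define the energy
$$E=\varepsilon^2Z_s^2-\Psi Z^2+2r^{\beta q}G(u).$$
Its last term is $(1+O(\varepsilon^\eta))\frac2q|Z|^q$. Direct computation gives
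$$\dot\psi=(\kappa-y)\psi,\qquad \dot y=\sigma r^\alpha Z^2/\psi-y(1-y),\tag{4}$$
$$\varepsilon^2Z_{ss}=\Psi Z-(1+O(\varepsilon^\eta))|Z|^{q-2}Z,\tag{5}$$
$$\dot E=Z^2\big[(y-\kappa)\psi+(2-\kappa)c_0h^2\psi+O(\varepsilon^\eta)|Z|^{q-2}\big].\tag{6}$$

**Reduction.** It suffices to find solutions of (3) on $[0,\infty)$ with $\varepsilon_n\to0$ and
$$V_n(\infty)=0,\qquad |u_n|\le\varepsilon_n^{-3/2},\qquad |Z_n|\le Ce^{-c\sqrt r},\tag{7}$$
where $c,C$ do not depend on $n$. Indeed, $\tilde u(x)=A\,u(\varepsilon A^{(q-2)/2}x)$ then solves (1). It has the stated decay, and so does its gradient. Since $\int|u|^qr^2dr=\int|Z|^qds$,
$$\|\tilde u\|_\infty\le A\varepsilon^{-3/2}\to0,\qquad \int|\tilde u|^q\le CA^{(5q-12)/2}\to0 .$$
Testing (1) with $\tilde u$ gives $\tilde u\to0$ in $X$.

**Terminology.** A point is *high* if $|Z|^{q-2}\ge\psi/2$ there. A *peak* is a local maximum of $|Z|$. A *dip* is a critical point with $ZZ_{ss}>0$. For small $\varepsilon$, (5) gives the following facts.

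- At a zero of $Z$ we have $E>0$, and at a dip we have $E<0$. Peaks are high.
- A degenerate critical point of $Z$ is high and has $E=-(1+o(1))\Psi^{p+1}/(p+1)$.
- At points that are not high, $\varepsilon^2ZZ_{ss}\ge\psi Z^2/3$.
- If $h\le1$ and $E\le\psi^{p+1}$, then $|Z|\le C\psi^{p/2}$ and $\varepsilon|Z_s|\le C\psi^{(p+1)/2}$.

## 3. Fast oscillations

The frozen equation $w''=\psi w-|w|^{q-2}w$ has energy $E=w'^2-\psi w^2+\frac2q|w|^q$. The least possible energy is $E_{\min}=-\psi^{p+1}/(p+1)$.

For $E>E_{\min}$ and $E\ne0$, the orbits are periodic. They change sign if $E>0$ and do not if $E<0$. Let $T(E,\psi)$ be the period, $\varrho(E,\psi)$ the mean of $w^2$, and $\mathcal A(E,\psi)=\oint w'\,dw$ the action. These are $C^1$ functions, and
$$\partial_E\mathcal A=T/2,\qquad\partial_\psi\mathcal A=\varrho T/2.\tag{8}$$
The mean $\varrho$ extends continuously by $\varrho(0,\psi)=0$ and $\varrho(E_{\min},\psi)=\psi^p$.

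**Lemma 4 (averaging).** *Let $\varepsilon_n\to0$ and $\sigma_n\to\sigma$. Consider solutions with $\omega_n\ge0$ on intervals converging to a compact interval $I\subset(0,\infty)$. Suppose $V_n\ge c$ and $|E_n|\le C$ at the left endpoints. Then $Z_n$ is uniformly bounded. Along a subsequence, $(\psi_n,y_n,E_n)$ converges uniformly to a solution of*
$$\dot\psi=(\kappa-y)\psi,\qquad\dot y=\sigma r^\alpha\varrho(E,\psi)/\psi-y(1-y),\qquad\dot E=-\varrho(E,\psi)\dot\psi.\tag{9}$$
*If $E>E_{\min}$ on $I$, then $\varepsilon_n\#\{\text{dips}\}\to\int_{\{E<0\}}ds/T$. If $E>0$ on $I$, then $\varepsilon_n\#\{\text{zeros}\}\to2\int_I ds/T$.*

*Proof.* Since $Z^2+|Z|^q\le C(1+|E|)$, Gronwall's inequality in (6) bounds $E_n$, and hence $Z_n$ and $\varepsilon_n\partial_sZ_n$. Thus $\psi_n,y_n,E_n$ are uniformly Lipschitz, and a subsequence converges.

Fix an interior point $s$. Every limit of $\xi\mapsto Z_n(s+\varepsilon_n\xi)$ is a frozen orbit with parameters $(E(s),\psi(s))$. It is periodic, constant or homoclinic to zero. In each case its mean square on $[0,L]$ is $\varrho+O(1/L)$, uniformly in the phase. Average $Z_n^2$ over windows $[s,s+L\varepsilon_n]$, and let $n\to\infty$ and then $L\to\infty$. Dominated convergence gives $Z_n^2\rightharpoonup\varrho(E,\psi)$. This proves (9).

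The counts follow in the same way. For large $n$, a window contains $L/T+O(1)$ dips if $E(s)<0$, and $O(1)$ dips if $E(s)\ge0$. It contains $2L/T+O(1)$ zeros if $E(s)>0$. Under the stated hypotheses consecutive dips, and consecutive zeros, are at least $c\varepsilon_n$ apart, which provides the domination. ∎

By (8), the action is constant along (9) as long as $E\neq0$ and $E>E_{\min}$. At $E=0$ the system (9) loses uniqueness, because a solution may stay at $E=0$ for any length of time. The next lemma controls this.

**Lemma 5 (no gaps).** *For each $\delta\in(0,1)$ there is $c>0$ such that the following holds for small $\varepsilon$. Let $t_0,t_1$ be times with $|t_1-t_0|=\delta$, in either order. Between them assume*
$$\omega\ge0,\qquad|y-\kappa|\ge\delta,\qquad r^2V\ge\delta,\qquad E\le\psi^{p+1}.$$
*Then $E$ is monotone there. Let $D=\pm E/\psi(t_0)^{p+1}$, with the sign that makes $D$ increase from $t_0$ to $t_1$. Write $h=h(t_0)$. Suppose that either $D(t_0)\ge h^3$, or $t_0$ is high and $D(t_0)\ge-h^{3/2}$. Then $D(t_1)\ge c$, and the half of the interval next to $t_1$ contains a high point.*

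*Proof.* All constants depend only on $\delta$ and $q$. By (6), $D$ increases at a rate of at least $cZ^2/\psi^p$. Hence it gains at least $c_1h$ within time $h$ after any high point.

On an interval of length $L$ without high points, $\varepsilon^2(Z^2)_{ss}\ge\frac23\psi Z^2$. Comparison and (5) show that $Z$ and $\varepsilon Z_s$ are exponentially small at its midpoint. There,
$$|D|\le Ce^{-cL/h}.\tag{10}$$
So a first high point occurs within time $Ch\log(1/h)$ of $t_0$. Choose high points successively, each being the first one at least $h$ beyond the previous one. At time $h$ past the $i$-th, we have $D\ge c_1ih/2$. By (10), the next occurs within time $Ch\log(C/(ih))$.

The sum of these times over $i\le b/h$ is at most $Cb\log(C/b)+o(1)$. This is less than $\delta/4$ for a small fixed $b$. Hence $D\ge c_1b/3$ on the second half of the interval. By (10), that half contains a high point. ∎

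## 4. Clusters

Let $j_0$ be the action of one homoclinic loop for $\psi=1$. Define $F(1)=0$, and for $\chi>1$ define $F(\chi)>0$ by $\mathcal A(-F(\chi),\chi)=j_0$. By (8), $F'(\chi)=\varrho(-F(\chi),\chi)$. Writing $j(d)=\mathcal A(-d,1)$, scaling gives
$$F(\chi)=\chi^{p+1}d,\qquad\text{where } j(d)=j_0\chi^{-p-1/2}.$$
As $\chi\downarrow1$, we have $F'\asymp1/T$ and $T=O(|\log(\chi-1)|)$. As $\chi\to\infty$, the rescaled orbit shrinks to the point $w=1$. Therefore
$$c(\chi-1)^{1/5}\chi\le F'(\chi)\le C\chi^p,\qquad\lim_{\chi\to\infty}F'(\chi)/\chi^p=1.\tag{11}$$
In particular, $F/F'\le C(\chi-1)^{4/5}$ near $\chi=1$.

**Lemma 6.** *If $7/2\le p\le5$, then $(1-\chi^{-2})\chi F'(\chi)\le6F(\chi)$.*

*Proof.* Write $j=j(d)$ and $T=T(-d,1)$. We first show that
$$j_0-j\le\tfrac32Td.\tag{12}$$
Let $Q(w)=w^2-\frac2qw^q$. Its positive zero is $w_*=(1+1/p)^{p/2}<\sqrt e$. We have
$$j=2\int_0^{w_*}\sqrt{(Q-d)_+}\,dw,\qquad T=2\int_{\{Q>d\}}\frac{dw}{\sqrt{Q-d}} .$$
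The set $\{Q>d\}$ contributes at most $Td/2$ to $j_0-j$.

On $[0,1]$ we have $Q\ge w^2/(p+1)$, and on $[1,w_*]$ the function $Q$ is concave. Hence $\{Q\le d\}\cap[0,w_*]$ has measure at most $w_*\sqrt{(p+1)d}$. On this set $\sqrt Q\le\min(w,\sqrt d)$, so it contributes at most $(2\sqrt{e(p+1)}-1)d$.

The function $v=w'$ has mean zero and solves $-v''=((q-1)w^{q-2}-1)v$. The coefficient is at most $(3p+2)/p^2$. Wirtinger's inequality gives $T\ge2\pi p/\sqrt{3p+2}$. For $p\ge7/2$,
$$2\sqrt{e(p+1)(3p+2)}\le5.72\,(p+\tfrac56)\le6.28\,p+3.5\le2\pi p+\sqrt{3p+2}.$$
So $2\sqrt{e(p+1)}-1\le T$, and (12) follows.

Averaging over the orbit gives $\langle w'^2\rangle+\langle w^2\rangle=\langle w^q\rangle$. Together with the energy relation, this yields $\langle w^2\rangle=(p+1)d+(2p+1)j/T$. Thus
$$\frac{\chi F'}F=p+1+\frac{(2p+1)j}{Td}.$$
Now $\chi^2-1=(j_0/j)^\kappa-1\le\kappa(j_0-j)/j$ and $\kappa(2p+1)=4$. By (12),
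$$(1-\chi^{-2})\frac{\chi F'}F\le6(1-\chi^{-2})+\chi^{-2}\,\frac{4(j_0-j)}{Td}\le6.\qquad∎$$

Suppose a solution of (9) enters $\{E<0\}$ at a radius $r_-$, with values $\psi_-$, $V_-$ and $y_-\in[0,\kappa)$. Put $t=\log(r/r_-)$, $\chi=\psi/\psi_-$ and $\zeta=\sigma r_-^2V_-^{p-1}$. While $E<0$, conservation of the action gives $E=-\psi_-^{p+1}F(\chi)$. So
$$\dot\chi=(\kappa-y)\chi,\quad\dot y=B-y(1-y),\quad B=\zeta e^{\alpha t}\frac{F'(\chi)}\chi,\quad\chi(0)=1,\quad y(0)=y_-.\tag{13}$$

A *cluster* is a solution of (13) on $[0,t_+]$ such that $0\le y\le1$, $\chi>1$ on $(0,t_+)$, and either $\chi(t_+)=1$ or $y(t_+)=1$. It is *complete* if $\chi(t_+)=1$. We write $y_+=y(t_+)$ and $r_+=r_-e^{t_+}$. Its *shell number* is $\nu=\int_{r_-}^{r_+}ds/T(E,\psi)>0$.

**Proposition 7.**

*(a) No solution of (13) has $\chi>1$ and $0\le y\le1$ for all $t>0$. Every complete cluster has $y_+>\kappa$.*

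*(b) Let $\gamma>0$ and $y_-=0$. For large $\zeta$, every cluster has $y_+<1$. For small $\zeta$, no cluster is complete.*

*(c) Let $\gamma\le0$, and let $\zeta\to\infty$ with $\kappa-y_-$ bounded away from zero. Then $y_+\le2\kappa-y_-+o(1)$, with equality for complete clusters. Moreover $\nu\le C/(\sigma r_-V_-^{p-3/2})$.*

*(d) Let $\gamma=0$ and let $y_-$ be small. A complete cluster has $\zeta y_-\ge c$. If $\zeta^{2/3}y_-$ is large, then $y_+<1$.*

*Proof.* Put $U=\zeta e^{\alpha t}F(\chi)$ and $P=\chi^2y(1-y)-2U$. From (13),
$$\ddot\chi+\gamma\dot\chi-\kappa(1-\kappa)\chi+\chi B=0,\tag{14}$$
$$\dot P+\gamma P=\gamma\chi^2B-(2-\kappa)U,\qquad \chi^2B=\frac{\chi F'}F\,U.\tag{15}$$

*A lower bound.* If $\gamma\le0$, let $M=\dot\chi^2-\kappa(1-\kappa)(\chi^2-1)+2U$. Then
$$\dot M=-2\gamma\dot\chi^2+2\alpha U\ge0.\tag{16}$$
If $\gamma>0$, let instead
$$M=\kappa^2+\gamma y-P=(\kappa-y)^2+2U-(\chi^2-1)y(1-y).$$
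By (15) and Lemma 6,
$$\dot M+\gamma M=\gamma(\kappa-y)^2+(2-\kappa)U-\gamma(\chi^2-1)B\ge(11\kappa-4)U\ge0 .$$
In both cases,
$$\dot\chi^2+2U\ge M\ge(\kappa-y_-)^2e^{-\max(\gamma,0)t}.\tag{17}$$

*An upper bound.* On any time interval $I$ of length at most $1$, the equation for $y$ gives
$$\int_IB\le2.\tag{18}$$
Let $\Lambda=\zeta e^{\alpha t}$ for some $t\in I$. Since $\log\chi$ is $1$-Lipschitz and vanishes at $0$, (11) and (18) give $\Lambda\min(1,\chi-1)^{6/5}\le C$. For large $\Lambda$ we deduce
$$\chi-1\le C\Lambda^{-5/6},\qquad\int_I(\dot\chi^2+U)\le C\Lambda^{-2/3}.\tag{19}$$
The bound on $\int U$ uses $F/F'\le C(\chi-1)^{4/5}$ and (18). The bound on $\int\dot\chi^2$ comes from multiplying (14) by $\chi-1$.

(a) For a global solution, (17) and (19) give $e^{-\max(\gamma,0)t}\le Ce^{-\kappa t}$ for large $t$. This is false, because $\gamma<\kappa$. At the end of a complete cluster $U=0$, so (17) gives $\dot\chi\ne0$. Hence $\dot\chi<0$, that is, $y_+>\kappa$.

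(b) For large $\zeta$, (19) makes $F'/F$ large throughout the cluster. By (15), $P>0$ for $t>0$. Hence $y_+<1$.

Suppose there are complete clusters with $\zeta\to0$. Put $x=\sqrt\zeta\,e^t$ and $W(x)=e^{-\kappa t}\chi$, and extend $W$ by $1$ for $x\le\sqrt\zeta$. As a radial function on $\mathbb R^3$, it solves
$$-\Delta W=\frac{F'(\chi)}{\chi^p}W^p,\qquad W(0)=1,$$
and $xW$ is nondecreasing. The right side is bounded and $y_+>\kappa$. So the endpoint $x_+$ is bounded away from zero, and $W\ge c\min(1,1/x)$ up to $x_+$.

Since $\chi=\zeta^{-\kappa/2}x^\kappa W$ equals $1$ at $x_+$, we get $x_+\to\infty$. Also $\chi\to\infty$ locally uniformly in $x>0$. By (11), a subsequence converges to a positive solution of $-\Delta W=W^p$ in $\mathbb R^3$. No such solution exists for $1<p<5$ [4].

(c) By (17) and (19), $t_+\to0$ and $\chi\to1$. By (16) and (19),
$$(y_+-\kappa)^2+2U(t_+)=(\kappa-y_-)^2+o(1).$$
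With (a), this gives the assertions on $y_+$. Finally, $1/T(-F(\chi),\chi)\le CF'\le CB/\zeta$. So (18) gives $\nu\le Cr_-\sqrt{V_-}/\zeta$, which is the stated bound.

(d) Here $\kappa=\frac12$, $\dot P=-\frac32U$ and $P(0)=y_-(1-y_-)$. If $\zeta^{2/3}y_-$ is large, then $t_+\le1$ as in (c), and (19) gives $P(t_+)>0$. Hence $y_+<1$.

For a complete cluster, $0\le P\le y_-$ and $\int U\le y_-$. Let $t_1$ be the first time at which $y=\frac12$. The function $\chi$ increases on $[0,t_1]$. Where $\frac14\le y\le\frac12$, we have $2U\ge\frac3{16}-y_-\ge\frac18$. So $y$ climbs from $\frac14$ to $\frac12$ in time at most $16y_-$. Since $\dot y\le B$, (11) gives
$$\zeta e^{\alpha t_1}\chi(t_1)^{p-1}\ge c/y_- .$$
If $\chi(t_1)\ge2$, then (11) and (18) on $[t_1-\frac12,t_1]$ bound the left side by a constant. This is impossible for small $y_-$. So $\chi(t_1)<2$, and (17) gives $ct_1\le\int_0^{t_1}(\dot\chi^2+2U)\le C$. Hence $\zeta y_-\ge c$. ∎

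## 5. Leaving a cluster

We return to (3). Let $R$ be the first radius at which $E=-\varepsilon^2$, with $R=\infty$ if there is none. When $R<\infty$ and $\omega(R)>0$, let $\tau\in(R,\infty]$ be the first zero of $\omega Z$ beyond $R$. Put $\kappa'=(1+\kappa)/2$. We call the solution:

- *undercharged* if $\tau<\infty$ and $\omega(\tau)>0$, or if some $r\in(R,\tau)$ has $\psi(r)<\psi(R)$ and $\kappa<y(r)<\kappa'$;
- *overcharged* if $\tau<\infty$, $Z(\tau)\ne0$, and no $r\in[R,\tau]$ satisfies
$$\psi(r)\le\psi(R),\qquad\kappa\le y(r)\le\kappa';\tag{20}$$
- *balanced* if it is neither.

The function $\omega$ is strictly decreasing and the zeros of $Z$ are simple. So on any parameter set where $R$ is continuous, the first two classes are open and disjoint. A balanced solution has $\tau=\infty$ or $\omega(\tau)=0$.

An *entry sequence* is a sequence of solutions with
$$\varepsilon_n\to0,\quad\sigma_n\to\sigma>0,\quad R_n\to r_-\in(0,\infty),\quad V_n(R_n)\to V_->0,\quad y_n(R_n)\to y_-<\kappa .$$

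**Proposition 8.** *Every entry sequence has a subsequence that converges on $[r_-,r_+]$ to a cluster with these data. Along it, the following hold for large $n$.*

*(i) If the cluster is not complete, the solutions are overcharged.*

*(ii) If $y_+<1$, they are undercharged.*

*(iii) If they are balanced, then the critical points of $Z_n$ in $[R_n,\tau_n]$ are nondegenerate, $\tau_n$ is not a dip, and $\varepsilon_n\#\{\text{dips in }[R_n,\tau_n)\}\to\nu$. If also $\tau_n=\infty$, then $V_n(\infty)=0$ and $|Z_n|\le Ce^{-c\sqrt r}$ for $r\ge R_n$.*

*Proof.* We may assume $\tau_n\to\tau_\infty\le\infty$. Apply Lemma 4 on bounded parts of $[R_n,\tau_n]$. On a fixed right neighbourhood of $R_n$ we have $y_n\le\kappa-c$, so $E_n$ decreases and $Z_n\ne0$ there. Thus $\tau_\infty>r_-$. By Lemma 5, the limit $E$ is negative immediately to the right of $r_-$.

Let $(r_-,r_+)\subset(r_-,\tau_\infty)$ be the maximal interval on which $E<0$. The limit solves (13) there, and $r_+<\infty$ by Proposition 7(a). If $E(r_+)=0$, we have a complete cluster.

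Otherwise $r_+=\tau_\infty$ and $E_n(\tau_n)<0$. Then $Z_n(\tau_n)\ne0$, so $\omega_n(\tau_n)=0$ and $y_+=1$. Condition (20) fails near $r_-$ because $y<\kappa$, and elsewhere because $\psi>\psi_-$. This proves (i).

Now assume that the cluster is complete and that no solution in the sequence is undercharged. We claim that
$$E=0\quad\text{and}\quad y=1\qquad\text{for }r_+\le r\le\tau_\infty,\ r<\infty.\tag{21}$$
This will prove (ii). If $\tau_\infty<\infty$, then $y(\tau_\infty)=1$, which settles the case $\tau_\infty=r_+$.

Let $\tau_\infty>r_+$. By Proposition 7(a), $y>\kappa$ and $\psi<\psi_-$ at each $r_1$ slightly larger than $r_+$. Hence $y_n(r_1)\ge\kappa'$ for large $n$. Since $\psi_n$ decreases while $y_n>\kappa$, and the solutions are not undercharged,
$$y_n\ge\kappa'\quad\text{on }[r_1,\tau_n).\tag{22}$$
So the limit $E$ is nondecreasing after $r_+$. It cannot become positive, because $Z_n$ has no zeros. Thus $E=0$ and $\dot y=-y(1-y)$. Either $y(\tau_\infty)=1$, or $y\ge\kappa'$ for all time. In both cases $y\equiv1$, which proves (21).

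We turn to (iii). By (i), the cluster is complete. The limit satisfies $E>E_{\min}$, since its action in the cluster is positive. On every bounded range of radii, Lemma 4 and (21) therefore give nondegeneracy, the count of dips, and the failure of (20). If $\tau_\infty<\infty$, then $Z_n(\tau_n)=0$, because the solutions are not overcharged. This finishes that case.

Let $\tau_\infty=\infty$. First, $E_n<\psi_n^{p+1}$ between $2r_+$ and $\tau_n$. Indeed, rescale (5) at a first point of equality. The limit is a frozen orbit of positive energy, so $Z_n$ would have a zero just before that point. By (6) and (22), $E_n$ is therefore increasing in this range.

Second, no point between $4r_+$ and $\tau_n$ is high with $E_n\le0$. Otherwise apply Lemma 5 repeatedly, backwards in time, with a small fixed $\delta$. This produces such a point in $[3r_+,4r_+]$. One more application gives $E_n\le-c$ somewhere in $[2r_+,4r_+]$, contradicting (21).

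Hence there are no degenerate critical points beyond $4r_+$. There is also at most one dip, since $|Z_n|$ is strictly convex in $s$ on the interval where $E_n\le0$. This proves the count.

Finally, suppose that $\tau_n$ is a dip or $\tau_n=\infty$. Then $E_n\le0$ on $[4r_+,\tau_n)$. In the second case this holds because $E_n$ increases and $E_n<\psi_n^{p+1}\to0$. So $|Z_n|$ decreases on this interval and satisfies $\varepsilon_n^2|Z_n|_{ss}\ge\psi_n|Z_n|/3$. Since $\sqrt\psi\,ds=\sqrt V\,dr$ and $V_n\ge c/r$, comparison gives
$$|Z_n(r)|\le C\exp\big(-c(\sqrt r-\sqrt{4r_+})/\varepsilon_n\big).$$
If $\tau_n=\infty$, this is the required decay, and (22) gives $V_n(\infty)=0$.

If $\tau_n$ is a dip, then $\omega_n(r)=\sigma_n\int_r^{\tau_n}\rho\,u_n^2\,d\rho=o(1/r)$ uniformly for $r\ge5r_+$. So $y_n\to1$ uniformly there, and (20) never holds. The solution is then overcharged, a contradiction. ∎

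We use the following standard fact of plane topology. It follows from the Hex theorem on fine grids by taking a Hausdorff limit.

**Crossing lemma.** *If a compact subset of a rectangle meets every path joining two opposite sides, then it contains a connected set that meets the other two sides.*

Let $N$ denote the number of dips in $(0,\tau)$.

## 6. Positive solutions for $12/5<q<18/7$

Take $u(0)=e^{-1/\varepsilon}$. We claim that, as $\varepsilon\to0$,
$$R\to1,\qquad V(R)\to1,\qquad y(R)\to0,$$
and that $u$ is positive, increasing and uniformly small on $[0,R]$.

While $u>0$ and $\omega>0$, we have $\varepsilon^2(ru)''\le ru$, and so $u\le e^{(r-1)/\varepsilon}$. On $[0,1-\delta]$ it follows that $u$ is increasing and that $u$, $E$, $y$ and $1-V$ are exponentially small. Hence $\liminf R\ge1$.

On $[\frac12,\min(R,2)]$, as long as $y\le\kappa/2$, (6) shows that $E$ decreases and $\int Z^2\le C\varepsilon^2$. By (4), $y\to0$ and $V\to1$ on the whole interval. Since $|Z_s|\le C/\varepsilon$, also $Z\to0$ uniformly. Therefore $\varepsilon^2(ru)''=(1+o(1))ru$ on $[0,\min(R,2)]$. This gives $ru\ge e^{(r-1-o(1))/\varepsilon}$ for $r\ge\frac12$, and so $R\to1$. The claim follows.

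Since $\dot E(R)<0$, the radius $R$ is continuous in the parameters. Every sequence with $\varepsilon_n\to0$ and $\sigma_n\to\sigma$ is an entry sequence with $y_-=0$ and $\zeta=\sigma$.

Fix $\sigma_1$ small and $\sigma_2$ large as in Proposition 7(b). By Proposition 8, for small $\varepsilon$ the solution is overcharged at $\sigma_1$ and undercharged at $\sigma_2$.

Suppose that, for some small $\varepsilon_0$, every balanced solution in $(0,\varepsilon_0]\times[\sigma_1,\sigma_2]$ has $\tau<\infty$. On the balanced set, $\tau$ is then the zero of $\omega$, so it is continuous. By Proposition 8(iii), $N$ is locally constant on this set, and $N\to\infty$ uniformly as $\varepsilon\to0$.

By compactness, $N$ is bounded on the balanced points with $\varepsilon=\varepsilon_0$. Choose $\varepsilon_1<\varepsilon_0$ so that $N$ exceeds this bound at all balanced points with $\varepsilon=\varepsilon_1$. In $[\varepsilon_1,\varepsilon_0]\times[\sigma_1,\sigma_2]$, the balanced set meets every path from $\sigma=\sigma_1$ to $\sigma=\sigma_2$. By the crossing lemma, it contains a connected set joining $\varepsilon=\varepsilon_0$ to $\varepsilon=\varepsilon_1$. But $N$ is constant on that set, a contradiction.

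So there are balanced solutions with $\tau_n=\infty$ and $\varepsilon_n\to0$. They are positive, and they satisfy (7) by Proposition 8(iii). This proves Theorem 1 for $q<18/7$.

## 7. The range $18/7\le q<3$

Now $\gamma\le0$, and we need clusters with $y_->0$. We obtain them by placing a sign-changing core inside the cluster.

### Step 1: the core

Let $\ell=\varepsilon^{2/(2-\kappa)}$ and take $u(0)=\ell^{-\beta}$, which is at most $\varepsilon^{-4/3}$. The function $v(x)=\ell^\beta u(\ell x)$ converges locally to the radial solution of $-\Delta v=|v|^{q-2}v$ with $v(0)=1$.

In this variable $Z=x^\beta v$ and $h^2\psi=x^{\kappa-2}$. The limiting energy vanishes at $x=0$ and satisfies $\dot E=(2-\kappa)c_0x^{\kappa-2}Z^2$. By Gronwall's inequality it increases to a finite limit $E_0>0$.

For each fixed $L\ge1$, (6) gives $E>0$ on $(0,L\ell]$ when $\varepsilon$ is small. Between $L\ell$ and a small fixed radius, Gronwall's inequality in (6) gives
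$$|Z|\le C,\qquad1-\omega\le Cr^{\kappa/2},\qquad|E-E_0|\le C(L^{\kappa-2}+r^\kappa)+o(1).$$
Here the last term of (6) contributes $O(\varepsilon^\eta|\log\varepsilon|)$. So every limit given by Lemma 4 has $E(0+)=E_0$.

Let $H$ solve $H'=-\varrho(H,\psi)$ with $H(0)=E_0$. Its action is constant, and it exceeds $2j_0\psi^{p+1/2}$ while $H>0$. So $H$ reaches zero at a finite $\psi_0$. Put $\varrho_0(\psi)=\varrho(H(\psi),\psi)$ for $\psi<\psi_0$, and $\varrho_0=0$ afterwards. This function is continuous, and it is positive and locally Lipschitz on $[0,\psi_0)$. While $\psi<\psi_0$ and $\omega>0$, the limit has $E=H(\psi)$ and is the unique solution of
$$V(r)=1-\sigma\int_0^r\Big(1-\frac\rho r\Big)\rho^{\kappa/2-1}\varrho_0\big(\rho^\kappa V(\rho)\big)\,d\rho.\tag{23}$$

### Step 2: dependence on $\sigma$

Let $\Sigma$ be the set of $\sigma\ge0$ for which the solution of (23) reaches $\psi=\psi_0$ at a finite first radius $r_0(\sigma)$, with $\omega>0$ up to there.

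At $r_0$ we have $y\le\kappa$. Equality would give $\dot y<0$, so $\psi$ would be decreasing just before $r_0$. Hence $y(r_0)<\kappa$. It follows that $\Sigma$ is relatively open, and that $r_0$ and the data at $r_0$ are continuous in $\sigma$.

Clearly $0\in\Sigma$. The set $\Sigma$ is bounded, because $\varrho_0\ge c$ while $r^\kappa\le\psi_0/2$, so that $\omega$ vanishes in this range for large $\sigma$. Let $[0,\sigma_c)$ be the component of $\Sigma$ containing $0$. We claim that
$$r_0\to\infty\quad\text{and}\quad y(r_0)\to\kappa\qquad\text{as }\sigma\uparrow\sigma_c.\tag{24}$$
If $r_0$ stayed bounded along a sequence, passing to the limit would give $\sigma_c\in\Sigma$. Next suppose $y(r_0)\le\kappa-c$ along a sequence. Since $\dot y\ge-\frac14$, we have $y\le\kappa-c/2$ during the preceding time $2c$. So $\psi$ spends a definite time in a compact subset of $(0,\psi_0)$. There $\dot y\ge c'r_0^\alpha-\frac14\to\infty$, which is impossible. This proves (24).

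Now let $\sigma$ range over a compact subset of $(0,\sigma_c)$. As $\varepsilon\to0$, the solutions converge to the core on $(0,r_0]$, and $\liminf R/r_0\ge1$. Between $r_0$ and $\lim R$, the limit energy is nonnegative, and it is nonincreasing while $y<\kappa$. Hence in this range
$$E=0,\qquad V=\omega_0+\frac{m_0}r,\qquad y=\frac{m_0}{\omega_0r+m_0}<\kappa,\tag{25}$$
where $\omega_0=\omega(r_0)$ and $m_0=-r_0^2V'(r_0)$.

For each fixed $L$, the function $\min(R/r_0,L)$ is therefore continuous for small $\varepsilon$, since $\dot E(R)<0$. Any sequence with $\varepsilon_n\to0$ and bounded $R_n$ has an entry subsequence, with data given by (25).

For such sequences $Z$ is bounded on $(0,R]$. It has no degenerate critical points there, and only $o(1/\varepsilon)$ dips. Thus $\varepsilon N\to\nu$ along balanced sequences that converge to a cluster.

Let $k$ be the number of zeros of $Z$ in $(0,R)$. Sturm comparison in (5) shows that $\varepsilon k$ is bounded when $R$ is bounded. Lemma 4, applied on a fixed interval where $r^\kappa\le\psi_0/2$, gives
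$$\liminf_{\varepsilon\to0}\varepsilon k\ge c_*>0,\qquad\text{with }c_*\text{ independent of }\sigma\in(0,\sigma_c).\tag{26}$$

### Step 3: choice of parameters

We find $[\sigma_1,\sigma_2]\subset(0,\sigma_c)$, numbers $1<\lambda_1<\lambda_2$, and $\mu>0$ such that the following hold for small $\varepsilon$.

**(A)** The solutions with $R=\lambda_1r_0$ are all undercharged and those with $R=\lambda_2r_0$ are all overcharged, or the reverse.

**(B)** Balanced solutions with $\lambda_1\le R/r_0\le\lambda_2$ satisfy $N/k>\mu$ at one endpoint of $[\sigma_1,\sigma_2]$, and $N/k<\mu$ at the other.

Note first that, for fixed $\sigma$ and bounded $R$, balanced solutions satisfy $\liminf_{\varepsilon\to0} N/k>0$. This is because every cluster has $\nu>0$.

*The case $q>18/7$.* Here $0<2\kappa-1<\kappa$. Choose $1<\lambda_1<\lambda_2$ with
$$\frac{\kappa}{\kappa+\lambda_2(1-\kappa)}<2\kappa-1<\frac\kappa{\kappa+\lambda_1(1-\kappa)} .$$
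Let $r_-=\lambda r_0$ with $\lambda\in[\lambda_1,\lambda_2]$, and let $\sigma\uparrow\sigma_c$. By (24) and (25),
$$y_-\to\frac\kappa{\kappa+\lambda(1-\kappa)},\qquad\zeta=\sigma r_-^\alpha\psi_-^{p-1}\to\infty .$$
By Proposition 7(c), $y_+<1$ at $\lambda_1$, and no cluster is complete at $\lambda_2$. Moreover $\nu\le Cr_-^{1-2\kappa}\to0$.

Fix $\sigma_1$ close to $\sigma_c$, so that Proposition 8 gives (A). Take $\mu$ below the lower limit of $N/k$ at $\sigma_1$. By (26), (B) holds when $\sigma_2$ is close enough to $\sigma_c$.

*The case $q=18/7$.* For small $\sigma$ we have $r_0\asymp1$, $\omega_0\asymp1$ and $m_0\asymp\sigma$. So for all $r_-\ge r_0$,
$$V_-\asymp1,\qquad y_-\asymp\sigma/r_-,\qquad\zeta\asymp\sigma r_-^2 .$$
By Proposition 7(d), a complete cluster has $r_-\ge c\sigma^{-2}$. Then $\zeta$ is large, and Proposition 7(c) gives $\nu\le C\sigma$. Also $y_+<1$ whenever $r_-\ge C\sigma^{-5}$.

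Take $\lambda_1=2$ and fix $\sigma_2$ small. For $\sigma\le\sigma_2$, no cluster with $r_-=2r_0$ is complete. At $\sigma_2$, balanced entry sequences have $r_-\le C\sigma_2^{-5}$. So we can fix $\mu>0$ below their lower limit of $N/k$, independently of $\lambda_2$. By (26) and $\nu\le C\sigma$, (B) holds for small $\sigma_1$. Finally, choose $\lambda_2$ so large that $y_+<1$ at $r_-=\lambda_2r_0$ for all $\sigma\in[\sigma_1,\sigma_2]$. This gives (A).

### Step 4: the topological argument

Fix $\varepsilon_0$ small, and then $\varepsilon_1$ much smaller. We claim that on every path from $\varepsilon=\varepsilon_0$ to $\varepsilon=\varepsilon_1$ in $[\varepsilon_1,\varepsilon_0]\times[\sigma_1,\sigma_2]$, the ratio $R/r_0$ takes a value above $\lambda_2$ and a value below $\lambda_1$.

On the compact set $\{R\le\lambda_2r_0\}$, the number $k$ is locally constant, because $Z(R)\ne0$. It is bounded at $\varepsilon_0$, and by (26) it exceeds that bound at $\varepsilon_1$. So the path cannot stay in this set.

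On the compact set $\{R\ge\lambda_1r_0\}$, the point $\bar r=\sqrt{\lambda_1}\,r_0$ is not high. Otherwise Lemma 5, applied backwards, would contradict $E=0$ in (25). Hence the number of peaks in $(0,\bar r)$ is locally constant on this set. It too is bounded at $\varepsilon_0$ and is at least $c/\varepsilon_1$ at $\varepsilon_1$. So the path cannot stay in this set either. The claim follows.

Let $\mathcal K$ be the compact set of balanced parameters with $\lambda_1\le R/r_0\le\lambda_2$. By the claim and (A), every such path meets $\mathcal K$. By the crossing lemma, $\mathcal K$ contains a connected set joining $\sigma=\sigma_1$ to $\sigma=\sigma_2$. If $\tau$ were finite throughout this set, then $N$ and $k$ would both be constant on it, as in Section 6. That contradicts (B).

Since $\varepsilon_0$ is arbitrarily small, there are balanced solutions with $\tau_n=\infty$, $\varepsilon_n\to0$ and $R_n$ bounded. By Step 1 and Proposition 8(iii), they satisfy $V_n(\infty)=0$, $|Z_n|\le Ce^{-c\sqrt r}$ and $|u_n|\le C\ell^{-\beta}\le\varepsilon_n^{-3/2}$. Thus (7) holds, and Theorem 1 is proved. ∎

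## 8. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Existence follows from Theorem 1 for $12/5<q<3$. For $3<q<6$ it follows from [5, Theorem 1.2] and the exponential decay of radial solutions proved there.

Let $u$ be a finite-energy solution. Testing (2) with $u$, and the Pohozaev identity [5, Proposition 2.5], give
$$\int|\nabla u|^2+\int\phi_uu^2=\int|u|^q,\qquad\frac12\int|\nabla u|^2+\frac54\int\phi_uu^2=\frac3q\int|u|^q .$$
Hence
$$\int|\nabla u|^2=\frac{5q-12}{3q}\int|u|^q,\qquad\int\phi_uu^2=\frac{2(6-q)}{3q}\int|u|^q .$$
So $u=0$ unless $12/5<q<6$. If $q=3$, Lions' inequality (see [12]) gives
$$\int|u|^3=\int\nabla\phi_u\cdot\nabla|u|\le\frac12\Big(\int|\nabla u|^2+\int\phi_uu^2\Big)=\frac12\int|u|^3,$$
and again $u=0$. ∎

We keep the notation $p=2/(q-2)$, so that $q\ge14/5$ means $p\le5/2$.

**Proof of Theorem 3(a).** Let $u\ne0$. It is $C^2$ for $r>0$ and tends to zero at infinity. Write $\phi=\phi_u$ and $m(r)=\int_0^r\rho^2u^2d\rho$. Then $\phi$ decreases, $r\phi$ is nondecreasing, and $r\phi\ge m$.

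Suppose that $|u(r)|^{q-2}\ge\phi(r)/2$ along a sequence $r\to\infty$. Then $r|u(r)|^{1/p}\to\infty$ along it. Let $\bar r\in[r/2,3r/2]$ maximize $(r/2-|\rho-r|)\,|u(\rho)|^{1/p}$, and put $b=|u(\bar r)|\ge|u(r)|$.

For $|\rho-\bar r|\le b^{-1/p}$ we have $|u|\le2^pb$ and $\phi\le4b^{2/p}$. The equation then gives $|u'|\le Cb^{1+1/p}$ there. So $|u|\ge b/2$ on an interval of length $cb^{-1/p}$, and
$$\tfrac32r\phi(r)\ge m(3r/2)-m(r/2)\ge cr^2b^{2-1/p}\ge c\,r^{5/2-p}\,(r\phi(r))^{p-1/2}.\tag{27}$$
Since $2<p\le5/2$, it follows that $r\phi(r)$ is bounded along the sequence. Thus $m(\infty)<\infty$, and $m(3r/2)-m(r/2)\to0$. But the right side of (27) is bounded away from zero, a contradiction.

Hence $\phi-|u|^{q-2}\ge\phi/2\ge c/r$ for large $r$. The maximum principle, with the supersolution $Ce^{-c'\sqrt r}$, gives the decay. ∎

**Proof of Theorem 3(b).** Let $p>5/2$ and $u\in X_r\cap L^2$. We lower the energy by adding a distant shell. Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\varphi\ne0$, and put
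$$v(x)=b\,\varphi\Big(\frac{|x|-L}{Kb^{-1/p}}\Big),\qquad b^{2/p}=\frac{K'}L .$$
For fixed $K,K'$ and $L\to\infty$, the shell has width $O(\sqrt L)$ and charge $\|v\|_2^2=O(L^{5/2-p})\to0$. Also
$$\frac12\int|\nabla v|^2-\frac1q\int v^q\le(CK^{-2}-c)\,b^{2/p}\|v\|_2^2,$$
where $c,C$ depend only on $\varphi$ and $q$.

The function $w=\sqrt{u^2+v^2}\in X_r$ satisfies $|\nabla w|^2\le|\nabla u|^2+|\nabla v|^2$ and $w^q\ge|u|^q+v^q$. By Newton's theorem, $\phi_u\le\|u\|_2^2/(4\pi r)$, and likewise for $v$. So for large $L$,
$$J(w)-J(u)\le\frac{\|v\|_2^2}L\Big((CK^{-2}-c)K'+\|u\|_2^2+\|v\|_2^2\Big).$$
Choose $K$ large, then $K'$ large, then $L$ large. The right side is negative, so $u$ is not a minimizer. ∎
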